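# Exact solution of anisotropic diffusion in Turing patterns based on continuum Finsler geometry modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analytically study anisotropic Turing patterns (TPs) in a continuum version of the Finsler geometry (FG) model, in which diffusion depends on a random director carried by each cell. Previous evidence that such directors orient TPs is numerical. For a tissue with statistically isotropic geometry, we obtain the macroscopic diffusion constants exactly. They are rational functions of the nematic order parameter, for any local anisotropy and any aligning interaction. The result follows from a new exact formula for two-dimensional random media, and it gives the Turing threshold and wavelength in closed form. We then prove that, under an arbitrarily weak external force, small noise grows into straight stripes of finite amplitude along the force, at any distance from the threshold. We also give conditions under which the stripes are permanent or are exact ground states.

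## I. INTRODUCTION

Turing patterns (TPs) arise when an activator $u$ and an inhibitor $v$ react and diffuse at different rates [1]. The stripes of zebras and fishes have a definite direction, which isotropic reaction-diffusion (RD) equations cannot select. If anisotropic diffusion constants are put in by hand, linear analysis shows that the relative anisotropy of the two species fixes a direction [2–4].

Diguet et al. [5] proposed an origin for this anisotropy. In their Finsler geometry (FG) model, the local unit of length depends on an internal degree of freedom (IDOF), a fluctuating director $\vec\tau$. Their simulations showed that TPs align with $\vec\tau$. Later simulations treated polymerized membranes and rigid lattices [6,7]. These studies estimate the anisotropy by averaging bond coefficients. They do not derive the diffusion constants that act on the scale of the pattern.

Deriving these constants is a homogenization problem with correlated disorder and no small parameter. Keller–Dykhne duality [8] gives the determinant of the effective tensor, which settles only the isotropic case. For the equivalent Beltrami equation, Ivrii and Marković [9] and Astala et al. [10] proved that a homogenized limit exists and identified it in symmetric cases where it is isotropic. The authors of Ref. [9], who use a square grid, state that they cannot determine it in general.

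On the nonlinear side, the fastest modes are known to dominate the early stage of Turing instability [11]. Stripes were also recently shown to minimize isotropic sharp-interface energies of a related type [12]. These results do not involve random diffusion tensors.

In this paper, we solve the homogenization problem for statistically isotropic cell geometry. If $s$ is the nematic order parameter along the $x$ axis, then

$$
\frac{D_u^x}{D_u}=\frac{D_u}{D_u^y}=\frac{D_v^y}{D_v}=\frac{D_v}{D_v^x}=\kappa,\qquad \kappa=\frac{1+qs}{1-qs},\tag{1}
$$

where $q$ is an explicit constant of the metric. We then prove stripe selection for the nonlinear random equations. The results concern the continuum FG Hamiltonian, whose differences from the simulated lattice model are listed in Section III B.

Section II treats constant diffusion tensors. Section III defines the random model and proves the exact homogenization formula. Section IV presents the results for TPs, and Section V lists remaining problems. The longer proofs are in the Appendices.

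## II. TURING PATTERNS WITH PRESCRIBED ANISOTROPY

### A. FitzHugh–Nagumo equation with diffusion tensors

On a periodic rectangle $\mathcal D$ with sides $L_x$ and $L_y$, we consider

$$
\begin{aligned}
\partial_tu&=D_u\nabla\cdot(A^u\nabla u)+u-u^3-v,\\
\partial_tv&=D_v\nabla\cdot(A^v\nabla v)+\gamma(u-\alpha v).
\end{aligned}\tag{2}
$$

We assume throughout that $0<\alpha\le1$ and $\gamma\alpha^2>1$. This includes the values $(\alpha,\gamma)=(1,8)$ of Ref. [5]. We write $U=(u,v)$ and $\|U\|^2=\int(u^2+v^2/\gamma)$.

In this section,

$$
A^u=\mathrm{diag}(\kappa,\kappa^{-1}),\qquad A^v=\mathrm{diag}(\kappa^{-1},\kappa),\tag{3}
$$

with $\kappa>1$. For a wave vector $\xi$, put

$$
a=D_u\,\xi\cdot A^u\xi,\quad b=D_v\,\xi\cdot A^v\xi,\quad h(\xi)=a-1+\frac{\gamma}{\gamma\alpha+b},\quad \rho=\kappa^2\frac{D_v}{D_u}.
$$

### B. The fastest growing mode

We need the following explicit form of the known selection rule [2–4].

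**Proposition 1.** *The state $U=0$ has a growing mode $\xi\in\mathbf R^2$ if and only if*

$$
\rho>\rho_c=\gamma\left(1+\sqrt{1-\alpha}\right)^2.\tag{4}
$$

*The largest growth rate $\sigma_*$ is then attained only at $\xi=(0,\pm k_*)$, where*

$$
\sigma_*=\frac{\rho+\gamma\alpha-2\sqrt{\gamma\rho}}{\rho-1},\qquad k_*^2=\frac{\sqrt{\gamma\rho}-\gamma\alpha-\sigma_*}{\kappa D_v}>0.\tag{5}
$$

*Proof.* The linearized matrix has negative trace and determinant $(\gamma\alpha+b)h$. A growing eigenvalue therefore exists exactly when $h<0$, and it is real and simple.

Since $a-b/\rho=D_u(\kappa-\kappa^{-3})\xi_x^2$, the minimum of $h$ lies on $\xi_x=0$. It equals $1/\alpha-1\geq0$ if $\rho\le\gamma\alpha^2$, and $2\sqrt{\gamma/\rho}-\gamma\alpha/\rho-1$ otherwise. This gives Eq. (4).

With $Z=\gamma\alpha+b+\sigma$, the eigenvalue equation $\sigma=1-a-\gamma/Z$ becomes

$$
(1-\rho^{-1})(\sigma_*-\sigma)=D_u(\kappa-\kappa^{-3})\xi_x^2+\frac{(Z-\sqrt{\gamma\rho})^2}{\rho Z}.
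$$

This gives Eq. (5). The numerator of $k_*^2$ equals $[\sqrt{\gamma\rho}\,(\rho+1)-\rho(\gamma\alpha+1)]/(\rho-1)$, which is positive because $\rho>\gamma>1$. ∎

## III. FINSLER GEOMETRY MODELING ON A RANDOM TISSUE

### A. Cells and the internal degree of freedom

Let $X=\{\vec r_i\}$ be a random point set in the plane whose law is stationary, ergodic and rotation invariant. We assume a positive minimum distance between points and a bound on the radius of empty disks. Saturated random sequential packing is an example [13]. The cells are the Voronoi cells of $X$, and two cells are neighbors if they share an edge.

Each cell has a nonpolar director $\vec\tau_i=(\cos\theta_i,\sin\theta_i)$. Given $X$, the directors have the Gibbs weight $e^{-S}$, with the director Hamiltonian of Ref. [5],

$$
S=-\lambda\sum_{ij}(\vec\tau_i\cdot\vec\tau_j)^2-\sum_i(\vec\tau_i\cdot\vec F)^2,\qquad\vec F=(F,0),\quad \lambda,F\ge0.\tag{6}
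$$

The first sum is over neighboring pairs. We take the infinite-volume limit with boundary directors along the $x$ axis (Appendix A). The order parameter is $s=\mathbb E\cos2\theta$, where $\theta$ is the angle in the cell containing the origin and $\mathbb E$ averages over all randomness.

### B. Local diffusion tensors

Each cell also has two local coordinate vectors $\vec\ell_1,\vec\ell_2$, with unit directions $\vec e_1,\vec e_2$. In these coordinates, the metrics of Ref. [5] are $g=\mathrm{diag}(\chi_1^{-2},\chi_2^{-2})$, where

$$
\chi_a^u=|\vec\tau\cdot\vec e_a|+\chi_0,\qquad\chi_a^v=\sqrt{1-|\vec\tau\cdot\vec e_a|^2}+\chi_0,\qquad\chi_0>0.
$$

In Cartesian coordinates, the diffusion Hamiltonian $\frac12\int\sqrt g\,g^{ab}\partial_au\,\partial_bu\,d^2x$ becomes $\frac12\int\nabla u\cdot A\nabla u$, with

$$
A=\frac{(\chi_1/\chi_2)\,\vec\ell_1\vec\ell_1^{\,T}+(\chi_2/\chi_1)\,\vec\ell_2\vec\ell_2^{\,T}}{|\vec\ell_1\times\vec\ell_2|},\qquad\det A=1.\tag{7}
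$$

We treat two choices of local axes.

* **Attached axes:** $\vec\ell_1=\vec\tau$ and $\vec\ell_2=\vec\tau^\perp$.
* **Random axes:** the pairs $(\vec\ell_1,\vec\ell_2)$ are independent and identically distributed, and independent of the cells and directors. Their law is invariant under rotations and reflections, and their shapes are uniformly nondegenerate. Two sides of a randomly oriented triangle are an example.

The random RD equations are Eq. (2) with $A^{u}(\vec r/\varepsilon)$ and $A^{v}(\vec r/\varepsilon)$, where $\varepsilon$ is the cell size.

This model differs from the simulations of Ref. [5] in three ways. The diffusion Hamiltonian is not discretized. The local axes are not tied to the shapes of the cells. Finally, the directors are drawn from Eq. (6) and then frozen, with no vertex motion and no feedback from $u$ and $v$.

### C. Exact homogenization technique

We use the following standard theorem [14]. Let $A(\vec r)$ be a stationary ergodic field of symmetric, uniformly elliptic matrices. For each vector $e_0$, there is a unique square-integrable stationary vector field $e$ with

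$$
\mathbb Ee=e_0,\qquad\mathrm{curl}\,e=0,\qquad\mathrm{div}(Ae)=0.
$$

The effective tensor is defined by $A_*e_0=\mathbb E[Ae]$. Almost surely, the Dirichlet integrals of $A(\vec r/\varepsilon)$ $\Gamma$-converge in $L^2(\mathcal D)$ to that of $A_*$. The resolvents and heat semigroups therefore converge strongly.

We identify vectors with complex numbers. If $\det A=1$, the matrix $(A-1)(A+1)^{-1}$ is symmetric and traceless. It acts as $z\mapsto\mu\bar z$, where

$$
\mu(A)=\frac{A_{xx}-A_{yy}+2iA_{xy}}{A_{xx}+A_{yy}+2}
$$

is the Beltrami coefficient. If $A$ has eigenvalue $K$ in the direction of angle $\psi$, then $\mu=e^{2i\psi}(K-1)/(K+1)$.

We call the field *geometrically isotropic* if $A(R\,\cdot)$ has the same law as $A(\cdot)$ for every rotation $R$. Only positions are rotated here, so the matrices may have a strongly preferred direction.

**Theorem 2.** *Suppose that $A$ is as above, has determinant one and is geometrically isotropic. Then $\det A_*=1$ and*

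$$
\mu(A_*)=\mathbb E\,\mu(A).\tag{8}
$$

*Proof.* We work in the complex $L^2$ space of functions of the random field. Translations act on it by a unitary group $T_{\vec r}=\int e^{i\xi\cdot\vec r}\,\Pi(d\xi)$, and ergodicity means that $\Pi(\{0\})=\mathbb E$. Define the Beurling transform

$$
B=\int_{\xi\ne0}\frac{\bar\xi}{\xi}\,\Pi(d\xi),\qquad\|B\|\le1.
$$

Let $j=Ae$, $w=j-e$ and $p=\overline{j+e}$, and write $\mu=\mu(A(0))$. The definition of $\mu$ gives $w=\mu p$.

Any vector field $f$ satisfies $2\partial_zf=\mathrm{div}f+i\,\mathrm{curl}f$. Hence $\partial_ze$ is real and $\partial_zj$ is imaginary, so $\partial_{\bar z}p=-\partial_zw$. In spectral form, this reads $p=\mathbb Ep-Bw$. Since $\|\mu\|_\infty<1$, we can solve $w=\mu(\mathbb Ep-Bw)$ by a convergent Neumann series. Taking the mean gives

$$
\mathbb Ew=\mu_*\,\mathbb Ep,\qquad\mu_*=\sum_{n\ge0}(-1)^n\,\mathbb E\left[(\mu B)^n\mu\right].\tag{9}
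$$

The first identity says that $(A_*-1)(A_*+1)^{-1}$ acts as $z\mapsto\mu_*\bar z$. Thus $\det A_*=1$ and $\mu(A_*)=\mu_*$. Isotropy has not yet been used.

Let $R$ be the rotation by $\beta$, and put $(\mathcal Rf)(A)=f(A(R\,\cdot))$. By geometric isotropy, $\mathcal R$ is unitary and preserves $\mathbb E$. It fixes $\mu$ and commutes with multiplication by $\mu$, because $R$ fixes the origin. Moreover, $\mathcal RT_{\vec r}\mathcal R^{-1}=T_{R\vec r}$, so $\mathcal RB\mathcal R^{-1}=e^{2i\beta}B$. It follows that

$$
\mathbb E\left[(\mu B)^n\mu\right]=e^{2in\beta}\,\mathbb E\left[(\mu B)^n\mu\right]\quad\text{for every }\beta.
$$

Every term with $n\ge1$ in Eq. (9) therefore vanishes. ∎

The relation $\det A_*=1$ is classical [8], and the Neumann series was used for homogenization in Ref. [10]. Equation (8) can also be written as $(A_*+1)^{-1}=\mathbb E(A+1)^{-1}$, which is the effective medium approximation for circular grains [15]. The new point is that it is exact, at any contrast and with arbitrary isotropic correlations.

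## IV. RESULTS

### A. Direction-dependent diffusion constants

**Theorem 3.** *For all $\chi_0>0$ and $\lambda,F\geq0$, the effective tensors of the FG model are given by Eq. (3), with $\kappa=(1+qs)/(1-qs)$. Here $q$ is the mean of $\mu(A^u)$ over the axes at $\theta=0$. For attached axes and for orthonormal random axes, respectively,*

$$
q=\frac1{1+2\chi_0},\qquad q=\frac2\pi\int_0^{\pi/2}\frac{w(2-w^2)}{w+2\chi_0}\,d\psi\quad(w=\cos\psi+\sin\psi).\tag{10}
$$

*Both values are positive. The order parameter is nondecreasing in $\lambda$ and $F$, and*

$$
\frac{I_1(F^2/2)}{I_0(F^2/2)}\le s\le CF^{\beta/2}.\tag{11}
$$

*Here $I_n$ are modified Bessel functions, and $C,\beta>0$ do not depend on $F$. The lower bound is an equality at $\lambda=0$.*

*Proof.* Appendix A proves ergodicity, geometric isotropy and the statements on $s$. It remains to evaluate Eq. (8).

For attached axes, Eq. (7) gives $\mu(A^u)=-\mu(A^v)=e^{2i\theta}/(1+2\chi_0)$. For random axes, rotation invariance gives $\mathbb E[\mu(A^u)\mid\theta]=qe^{2i\theta}$, and $q$ is real by reflection invariance. Since $\chi^v$ is obtained from $\chi^u$ by $\theta\to\theta+\pi/2$, we also have $\mathbb E[\mu(A^v)\mid\theta]=-qe^{2i\theta}$. In both cases $\mu(A^u_*)=qs=-\mu(A_*^v)$, which is Eq. (1).

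For orthonormal axes at angle $\psi$ and $\theta=0$,

$$
\mu(A^u)=e^{2i\psi}\frac{|\cos\psi|-|\sin\psi|}{|\cos\psi|+|\sin\psi|+2\chi_0}.
$$

Averaging over $\psi$ gives Eq. (10). ∎

At the value $\chi_0=1/2$ of Ref. [5], attached axes give $q=1/2$. For orthonormal random axes, the integrand is $1+w-w^2-(1+w)^{-1}$, so $q=2(1-\ln2)/\pi$.

From now on we assume $q>0$. Then every $F>0$ gives $\kappa>1$, and the anisotropy coefficient of Ref. [5] is $c^u_v=\kappa^4$. The Turing condition becomes

$$
\frac{D_v}{D_u}>\gamma\left(1+\sqrt{1-\alpha}\right)^2\left(\frac{1-qs}{1+qs}\right)^2,\tag{12}
$$

and Eq. (5) gives the wavelength.

Alignment can therefore create a TP as well as orient it. For attached axes with $\chi_0=1/2$ and $(\alpha,\gamma)=(1,8)$, Eq. (12) holds even for $D_u=D_v$ once $s\ge0.96$.

### B. Formation of stripes

Let $L_y$ be a multiple of $2\pi/k_*$, and let $L_x$ be arbitrary. By a *stripe* we mean a nonzero steady state of the homogenized equations that depends only on $y$ and changes sign under $y\to y+\pi/k_*$. Its level lines are parallel to $\vec F$.

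Let $P$ be the spectral projection of the homogenized linearization onto the two modes with growth rate $\sigma_*$. Fix $U_0\in L^2$ with $PU_0\ne0$. This holds with probability one for noise whose Fourier coefficients at $(0,k_*)$ have a joint density.

**Theorem 4.** *Assume $F>0$ and Eq. (12). The norms of the stripes have a positive lower bound. For almost every tissue, the solution of the random RD equations with initial value $\delta U_0$ has the following properties.*

*(i) Given $\eta>0$ and $T>0$, for all sufficiently small $\varepsilon,\delta>0$, it stays within distance $\eta$ of a stripe during a time interval of length $T$.*

*(ii) If $\alpha<1$, there is $\rho_1>\rho_c$, independent of $L_x$ and $L_y$, for which the following holds. Given $\rho\in(\rho_c,\rho_1)$ and $\eta>0$, for all sufficiently small $\varepsilon,\delta>0$, the solution stays within $\eta$ of the set of stripes from some time onward.*

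No relation between the cell size $\varepsilon$ and the noise amplitude $\delta$ is required. Part (i) holds at any distance from the threshold. The proof is given in Appendices B–D.

Far from the threshold, we can also determine the direction of the ground states. Let $\Delta_u^\varepsilon$ and $\Delta_v^\varepsilon$ be the diffusion operators in Eq. (2), including $D_u$ and $D_v$, with $\varepsilon=0$ denoting the homogenized case. Put $K_\varepsilon=\gamma(\gamma\alpha-\Delta_v^\varepsilon)^{-1}$, $\zeta=v-K_\varepsilon u$ and

$$
\begin{aligned}
\mathcal E_\varepsilon(u)&=\tfrac12\langle u,(-\Delta_u^\varepsilon-1+K_\varepsilon)u\rangle+\tfrac14\int u^4,\\
V_\varepsilon(U)&=\mathcal E_\varepsilon(u)+\tfrac12\langle\zeta,K_\varepsilon^{-1}\zeta\rangle .
\end{aligned}\tag{13}
$$

The functional $V_\varepsilon$ decreases along solutions (Appendix B). Its minimizers are steady states, which we call ground states.

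**Theorem 5.** *Suppose that $D_v\le\gamma\alpha^2\kappa^2D_u$. On a periodic rectangle of any size, every minimizer of $V_0$ is independent of $x$. It is nonconstant if $h(0,2\pi n/L_y)<0$ for some integer $n$. Almost surely, the ground states of the random equations approach the set of these minimizers in $L^2$ as $\varepsilon\to0$.*

*Proof.* We use slicing, a familiar device for stripe energies [16]. The quadratic part of $\mathcal E_0$ has symbol $h$. For $\xi_x\ne0$,

$$
h(\xi)-h(0,\xi_y)=\xi_x^2\left[\kappa D_u-\frac{\gamma D_v/\kappa}{(\gamma\alpha+b(\xi))(\gamma\alpha+b(0,\xi_y))}\right]>0 .
$$

Hence $\mathcal E_0(u)$ is at least the integral over $x$ of the one-dimensional energy of $u(x,\cdot)$. The inequality is strict unless $\partial_xu=0$. A one-dimensional minimizer, extended constantly in $x$, attains the least value of this integral. This proves the first claim.

Constants have $\mathcal E_0\ge0$, whereas a small unstable mode has $\mathcal E_0<0$. This proves the second claim. The last follows from the $\Gamma$-convergence and compactness in Appendix B. ∎

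For example, take attached axes and the values $\chi_0=1/2$, $(\alpha,\gamma)=(1,8)$, $D_v/D_u=25$ and $F=2$ used in Ref. [5]. Since $I_1(2)>19/12$ and $I_0(2)<2.3$, Eq. (11) gives $s>2/3$ and $\kappa>2$. Theorem 5 therefore applies for every $\lambda\ge0$.

### C. Control of the pattern direction

*External force.* By rotation covariance, the stripes follow $\vec F$ in any direction. Exchanging $\chi^u$ and $\chi^v$ replaces $\kappa$ by $1/\kappa$ and turns the stripes by $90^\circ$. Both effects were observed in Ref. [5].

*Spontaneous alignment.* By Eq. (11), $\kappa\to1$ as $F\to0$ for every finite $\lambda$. In this model, spontaneous anisotropy does not survive the limit of infinitely many cells per wavelength. This does not exclude alignment in finite samples, as seen in Ref. [5].

*Strain.* Stretch the cells by $M=\mathrm{diag}(R_{XY}^{1/2},R_{XY}^{-1/2})$, keeping the tensor in each cell unchanged. In the unstretched coordinates, the field is $M^{-1}AM^{-1}$, to which Theorem 2 applies. This transformation divides the quantity $(1+\mu)/(1-\mu)=(1+iA_{xy})/A_{yy}$ by $R_{XY}$. Hence the effective coefficient $\mu_*$ of the stretched tissue satisfies

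$$
\frac{\mu_*-\nu}{1-\nu\mu_*}=\mathbb E\,\frac{\mu-\nu}{1-\nu\mu},\qquad\nu=\frac{R_{XY}-1}{R_{XY}+1}.\tag{14}
$$

At $F=0$, the law of $\mu$ is rotation invariant (Appendix A). The right-hand side then equals $-\nu$, so $\mu_*=0$. Elongation of the cells alone produces no anisotropy. Strain has to act on the local tensors, for example by aligning the IDOF as proposed in Ref. [5].

*Layered tissues.* Geometric isotropy cannot be dropped from Theorem 2. Take attached axes with $\chi_0=1/2$ and layers normal to the $x$ axis. Let $\theta=90^\circ,30^\circ,-30^\circ$ on area fractions $1/4,3/8,3/8$, so that $s=1/8>0$. The arithmetic means are $\mathbb EA^u_{xx}=11/6$ and $\mathbb EA^u_{yy}=3/2$.

The effective $xx$ entries, however, are harmonic means, equal to $14/15$ for $u$ and $6/5$ for $v$. The effective tensors are diagonal with determinant one, so the true anisotropy is reversed. Averaging the local coefficients can thus predict even the wrong direction.

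## V. CONCLUDING REMARKS

We have derived the macroscopic diffusion constants of a continuum FG model exactly. On a statistically isotropic tissue, correlations between directors affect these constants only through the order parameter. An arbitrarily weak force lowers the Turing threshold and selects stripes of finite amplitude along its own direction.

Three problems remain. Equation (1) is not claimed for the lattice operator of Ref. [5], whose axes are tied to the triangles. Moving cells and the feedback of the pattern on the directors are not treated. Finally, we have proved permanence of the dynamically selected stripes only near the threshold with $\alpha<1$. For $\alpha=1$, our nonlinear results are Theorems 4(i) and 5.

## APPENDIX A: STATISTICS OF THE DIRECTORS

With $\phi_i=2\theta_i$, Eq. (6) is an XY model with coupling $\lambda/2$ and field $F^2/2$. For nonnegative couplings and fields, Ginibre's inequalities [17] state that

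$$
\langle\cos m\cdot\phi\rangle\ge0,\qquad\langle\cos m\cdot\phi\,\cos m'\cdot\phi\rangle\ge\langle\cos m\cdot\phi\rangle\langle\cos m'\cdot\phi\rangle
$$

for all integer vectors $m,m'$. In particular, $\langle\cos m\cdot\phi\rangle$ is nondecreasing in every coupling and field.

**Existence and isotropy.** Let $c_\Lambda(m)=\langle\cos m\cdot\phi\rangle$ with $\phi=0$ outside a finite set $\Lambda$. Fixing an angle at zero amounts to an infinite field. Hence $c_\Lambda(m)$ decreases with $\Lambda$ to a limit $c(m)$, which does not depend on how $\Lambda$ grows. All sine averages vanish.

These limits define the infinite-volume state. It depends on $X$ only through the neighbor graph. A rigid motion of the points that leaves the angles and axes unchanged therefore preserves the joint law. This proves stationarity and geometric isotropy. Monotonicity of $s$ follows from Ginibre's inequalities, and comparison with $\lambda=0$ gives the lower bound in Eq. (11).

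**Ergodicity.** Let $m,m'$ be supported in disjoint, nonadjacent sets $\Lambda,\Lambda'$. Both numbers $c(m\pm m')$ are at most $c_{\Lambda\cup\Lambda'}(m\pm m')=c_\Lambda(m)c_{\Lambda'}(m')$. Their mean is at least $c(m)c(m')$. Thus

$$
|c(m\pm m')-c(m)c(m')|\le[c_\Lambda(m)-c(m)]+[c_{\Lambda'}(m')-c(m')].
$$

Consider observables $f,f'$ that are products of a character $e^{im\cdot\phi}$ and a bounded function of the points and axes in a fixed disk. Here $m$ may depend on $X$ and is supported in that disk. Such observables span a dense subspace of $L^2$.

Choose $\Lambda,\Lambda'$ to be the points within distance $|\vec r|/3$ of $0$ and $\vec r$. By stationarity and the last inequality, the covariance of $f$ and $T_{\vec r}f'$ given $X$ tends to zero in mean as $|\vec r|\to\infty$. Ergodicity of $X$, applied to $\mathbb E[f|X]$ and $\mathbb E[f'|X]$, now gives ergodicity of the joint law.

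**Upper bound.** We use the complex shift of McBryan and Spencer [18]. Fix a cell $0$, $R\ge2$ and $0<\beta\le1$. In a large finite volume, shift $\phi_j$ by $ia_j$, where

$$
a_j=\beta\max\left\{0,\ln\frac{R}{1+|\vec r_j-\vec r_0|}\right\}.
$$

For every integer $n\ge1$, this gives

$$
|\langle e^{in\phi_0}\rangle|\le\exp\Big[-a_0+\frac\lambda2\sum_{ij}(\cosh(a_i-a_j)-1)+\frac{F^2}2\sum_i(\cosh a_i-1)\Big].
$$

The density, bond lengths and coordination numbers are bounded. Hence the two sums are at most $C_1\beta^2\ln R$ and $C_1R^2$. With $\beta=\min\{1,1/(C_1\lambda)\}$, the bound is at most $R^{-\beta/2}e^{C_1F^2R^2/2}$.

Taking $R=1/F$ proves the upper bound in Eq. (11) for $0<F\le1/2$, and larger $F$ is covered by $s\le1$. At $F=0$, letting $R\to\infty$ shows that $\phi_0$ is uniformly distributed.

## APPENDIX B: LYAPUNOV FUNCTIONAL AND CONVERGENCE OF SOLUTIONS

We fix a tissue for which homogenization holds. We allow the cubic term to be $cu^3$ with $0\le c\le1$. Equation (2) is then a convex gradient flow with a bounded linear perturbation. It has a unique global solution for $L^2$ data, with $\partial_tU$ locally square integrable for $t>0$ [19].

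The cross terms cancel in our norm, so

$$
\|U(t)-U'(t)\|\le e^t\|U(0)-U'(0)\|,\tag{B1}
$$

$$
\frac12\frac{d}{dt}\|U\|^2=\langle u,\Delta^\varepsilon_uu\rangle+\frac1\gamma\langle v,\Delta^\varepsilon_vv\rangle-c\int u^4+\int(u^2-\alpha v^2).\tag{B2}
$$

For $c=1$, the gradient-like structure is known [20], and we recall the computation. We have $\partial_tu=-\mathcal E_\varepsilon'(u)-\zeta$, $\zeta=-K_\varepsilon\partial_tv/\gamma$ and $\|K_\varepsilon\|\le1/\alpha$. Therefore

$$
\frac{dV_\varepsilon}{dt}=-\|\partial_tU\|^2-2\langle\zeta,\partial_tu\rangle\le-\Big(1-\frac1{\alpha\sqrt\gamma}\Big)\|\partial_tU\|^2.\tag{B3}
$$

Also, $V_\varepsilon\ge-|\mathcal D|/4$, and its sublevel sets are bounded in $H^1$ uniformly in $\varepsilon$. They are thus precompact in $L^2$ and $L^4$.

When Eq. (13) is expanded, $V_\varepsilon$ consists of the two Dirichlet integrals, the quartic term, and terms that converge along every $L^2$-convergent sequence. Hence $V_\varepsilon$ $\Gamma$-converges to $V_0$.

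**Lemma 6.** *Let $W_n$ be solutions with cell sizes $\varepsilon_n\to0$ and cubic coefficients $c_n\to c$. Let $W$ solve the homogenized equations with coefficient $c$. If $W_n(0)\to W(0)$ weakly in $L^2$, then $W_n(t)\to W(t)$ strongly for every $t>0$.*

*If $c_n=1$ for all $n$, the convergence is locally uniform in $t>0$, and*

$$
\limsup_n V_{\varepsilon_n}(W_n(t))\le V_0(W(t'))\qquad(0<t'<t).\tag{B4}
$$

*Proof.* On bounded time intervals, Eq. (B2) bounds $W_n$ in $L^\infty_tL^2\cap L^2_tH^1$, and hence in $L^4$ of space-time. The equations then bound $\partial_tW_n$ in $L^{4/3}_tH^{-1}$. By the Aubin–Lions lemma and interpolation, a subsequence converges in $L^3$ of space-time. The reaction terms therefore converge in $L^1$.

Test Duhamel's formula against a bounded function. The heat semigroups are symmetric, contract $L^\infty$ and converge strongly, so we can pass to the limit. The limit solves the homogenized problem and equals $W$ by uniqueness. The same formula gives weak convergence at every time.

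Along a subsequence, the convergence is strong at almost every time. Since $e^{-t}\|W_n(t)\|$ is nonincreasing and $W$ is continuous, $\limsup\|W_n(t)\|\le\|W(t)\|$ for every $t>0$. This gives strong convergence, and uniqueness of the limit extends it to the whole sequence.

Now let $c_n=1$ and integrate Eq. (B2) over $[t',t]$. The sum of the time integrals of its first three terms converges. These terms have the same sign, and the magnitude of each is lower semicontinuous, so each integral converges separately. Thus $\int_{t'}^tV_{\varepsilon_n}(W_n)\to\int_{t'}^tV_0(W)$, and monotonicity gives Eq. (B4). Equation (B3) then bounds $\partial_tW_n$ locally in $L^2$, which gives equicontinuity. ∎

## APPENDIX C: GROWTH OF STRIPES FROM NOISE

We prove Theorem 4(i). Let $U_n$ be the solutions along arbitrary sequences $\varepsilon_n,\delta_n\to0$. It is enough to prove the conclusion along a subsequence.

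**Step 1: escape from the uniform state.** Let $\mathcal L$ be the homogenized linearization, and put $P'=1-P$. Fourier blocks with $a\ge1$ generate contractions, and there are only finitely many others. By Proposition 1, there is $\sigma_1\in(0,\sigma_*)$ such that

$$
e^{t\mathcal L}P=e^{\sigma_*t}P,\qquad\|e^{t\mathcal L}P'\|\le C_0e^{\sigma_1t}.
$$

Fix $\sigma_2\in(\sigma_1,\sigma_*)$ and $t_1>0$ with $C_0e^{\sigma_1t_1}<e^{\sigma_2t_1}$. The time-$t_1$ map $\Phi_\varepsilon$ of the random equations satisfies

$$
\|\Phi_\varepsilon(U)-e^{t_1\mathcal L}U\|=o(\|U\|)\quad\text{as }(\varepsilon,\|U\|)\to(0,0).\tag{C1}
$$

To see this, divide the solution by $\|U\|$, which changes the cubic coefficient to $\|U\|^2$. Along any sequence, extract weakly convergent normalized data. Lemma 6 and the compactness of $e^{t_1\mathcal L}$ show that the two normalized terms have the same limit.

Choose $N\ge1$ so that $U_0$ lies in the cone $\|P'U\|\le N\|PU\|$. By Eq. (C1), there is $\eta_0>0$ such that, for small $\varepsilon$, every $U$ in this cone with $\|U\|\le\eta_0$ satisfies

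$$
\|P\Phi_\varepsilon(U)\|\ge e^{\sigma_2t_1}\|PU\|,\qquad\|P'\Phi_\varepsilon(U)\|\le Ne^{\sigma_2t_1}\|PU\|.
$$

The iterates therefore stay in the cone and grow until their norm first exceeds $\eta_0$, at a time $T_n$. By Eq. (B1), $T_n\to\infty$ and $\|U_n(T_n+t)\|\le Ce^{\sigma_2t}$ for $-T_n\le t\le0$.

By Lemma 6 and a diagonal argument, a subsequence of $U_n(T_n+t)$ converges for all real $t$. The limit $U(t)$ solves the homogenized equations, with

$$
\|U(0)\|\ge\eta_0,\qquad\|U(t)\|\le Ce^{\sigma_2t}\quad(t\le0).\tag{C2}
$$

**Step 2: symmetry of the limit.** For the homogenized equations, $|u|$ and $|v|$ are subsolutions of a linear cooperative system with constant coefficients. Hence

$$
\|u(t+1)\|_\infty\le C\|U(t)\|.\tag{C3}
$$

Let $G$ be either a translation in $x$ or the map $U(x,y)\mapsto-U(x,y+\pi/k_*)$. It maps solutions to solutions and satisfies $PG=P$. The difference $W=GU-U$ therefore has $PW=0$.

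By Eqs. (C2) and (C3), $\|\partial_tW-\mathcal LW\|\le Ce^{2\sigma_2t}\|W\|$ for $t\le0$. Duhamel's formula on the range of $P'$ and Gronwall's inequality give

$$
\|W(t)\|\le Ce^{\sigma_1(t-t_0)}\|W(t_0)\|\le C'e^{\sigma_1t+(\sigma_2-\sigma_1)t_0}\qquad(t_0<t\le0).
$$

Letting $t_0\to-\infty$ gives $W(t)=0$. By uniqueness, $GU(t)=U(t)$ at all times.

**Step 3: saturation.** Equations (B2) and (C2) and monotonicity imply that $V_0(U(t))\to0$ as $t\to-\infty$. Since $U$ is not constant on $t\leq0$, Eq. (B3) gives $V_0(U(0))<0$.

By compactness, $U(t)$ has a limit point $U_s$ as $t\to\infty$. It is a steady state because $\int_0^\infty\|\partial_tU\|^2dt<\infty$. It is nonzero because $V_0(U_s)<0$, and it has the symmetries of Step 2. Hence it is a stripe.

A further diagonal choice gives times $T_n'$ with $U_n(T'_n)\to U_s$. By Lemma 6, $U_n(T'_n+t)\to U_s$ uniformly for $1\le t\le T+1$. This proves part (i).

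**Step 4: lower bound on the amplitude.** A stripe satisfies $hu+u^3=0$, where $h$ acts as a Fourier multiplier. Suppose that stripes $u_n$ tend to zero. By Eq. (C3) and this equation, $\varphi_n=u_n/\|u_n\|_2$ is bounded in $H^2$. A subsequence converges uniformly to some $\varphi\ne0$ with $h\varphi=0$. Testing the equation against $\varphi$ gives $\int\varphi_n^3\varphi=0$. In the limit $\int\varphi^4=0$, a contradiction. ∎

## APPENDIX D: PERMANENCE OF THE STRIPES

We prove Theorem 4(ii), using the Bloch reduction that is standard for rolls [21]. Fix $\alpha<1$, $\gamma$, $D_u$ and $\kappa>1$, and let $\rho\downarrow\rho_c$. In Steps 1 and 2, the constants do not depend on $\rho$, $L_x$ or $L_y$.

**Step 1: shape of the stripes.** We have

$$
h=\min h+D_u(\kappa-\kappa^{-3})\xi_x^2+\frac{(\gamma\alpha+b-\sqrt{\gamma\rho})^2}{\rho(\gamma\alpha+b)}.
$$

At $\rho_c$, this function is nonnegative. It vanishes only at two nonzero points of the $\xi_y$ axis, where its Hessian is positive definite.

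Put $k=(0,k_*)$ and $r=-h(k)$. The eigenvalue equation gives $(1-1/(\gamma\alpha^2))\sigma_*\le r\le\sigma_*$, so $r>0$ and $r\to0$. Since $\gamma\alpha+b(k)=\sqrt{\gamma\rho}-\sigma_*$, we also have $\nabla h(k)=O(r)$.

After a translation, any stripe has the form $u=u_1\cos k_*y+w$. The function $w$ contains only odd harmonics $n\ge3$, for which $h(nk)\ge cn^2$. Testing $hu+u^3=0$ against $u$ and averaging over one period gives

$$
c\|w\|_{H^1}^2+\tfrac14u_1^4\le\tfrac12ru_1^2.
$$

Thus $0<u_1^2\le2r$ and $\|u\|_\infty\le C|u_1|$. The higher harmonics of the equation give $\|w\|_\infty\le C|u_1|^3$, and the first gives $u_1^2=4r/3+O(r^2)$. Hence

$$
3u^2=2r(1+\cos2k_*y)+O(r^2)\quad\text{uniformly in }y.\tag{D1}
$$

**Step 2: the second variation.** We show that $H=h+3u^2$ is nonnegative, with kernel spanned by $\partial_yu$. Write each wave vector as $nk+p$, with $n$ odd and $-k_*<p_y\le k_*$. The operator $H$ does not mix different $p$.

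For small $|p|$, the block $|n|\ge3$ is uniformly positive. Eliminating it and using Eq. (D1) leaves the Hermitian Schur complement

$$
M(p)=\begin{pmatrix}h(k+p)+2r&r\\ r&h(k-p)+2r\end{pmatrix}+N(p),
$$

where $N$ and its first two derivatives are $O(r^2)$. Since $H\partial_yu=0$, we have $\det M(0)=0$. Complex conjugation shows that $\det M(p)$ is even in $p$.

Put $e_\pm=h(k\pm p)-h(k)\mp\nabla h(k)\cdot p$, so that $c|p|^2\le e_\pm\le C|p|^2$. The difference $J(p)=M(p)-M(0)$ satisfies

$$
J(p)=\mathrm{diag}(e_+,e_-)+O(r|p|),\qquad J(p)+J(-p)=(e_++e_-)\mathbf 1+O(r^2|p|^2).
$$

Moreover, $M(0)=O(r)$ and $\mathrm{tr}\,M(0)=2r+O(r^2)$. Averaging the identity $\det M(p)=\mathrm{tr}[\mathrm{adj}\,M(0)\,J(p)]+\det J(p)$ over $\pm p$ gives

$$
\det M(p)\ge r|p|^2\,(c-C|p|-Cr).
$$

Also $\mathrm{tr}\,M(p)=2r+e_++e_-+O(r^2)>0$. Hence there is a fixed $p_0>0$ such that, for small $r$, $M(p)$ is positive definite for $0<|p|\le p_0$. The matrix $M(0)$ is nonnegative of rank one.

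For $|p|\ge p_0$ and small $r$, all values $h(nk+p)$ exceed a positive constant, and $3u^2\ge0$. This proves the claim on $H$ and defines $\rho_1$.

**Step 3: trapping.** Let $\Sigma$ be the circle of translates of the stripe $U_s$ found in Appendix C. Write a nearby activator as $u+\varphi$, where $u$ is the nearest translate in $L^2$, so that $\varphi\perp\partial_yu$. By Step 2,

$$
\mathcal E_0(u+\varphi)-\mathcal E_0(u)\ge\tfrac12\langle\varphi,H\varphi\rangle+\int u\varphi^3\ge(c-C\|\varphi\|_2)\|\varphi\|_{H^1}^2 .
$$

Therefore, for every small $\eta>0$, we have $V_0>V_0(U_s)$ on the set $\Sigma_\eta$ of states at distance exactly $\eta$ from $\Sigma$. Compactness, $\Gamma$-convergence and Eq. (B4) give

$$
\liminf_n\,\inf_{\Sigma_\eta}V_{\varepsilon_n}>V_0(U_s)\ge\limsup_nV_{\varepsilon_n}(U_n(T'_n+1)).
$$

For large $n$, the solution is within $\eta$ of $\Sigma$ at time $T_n'+1$. Since $V_{\varepsilon_n}$ is nonincreasing, it can never reach $\Sigma_\eta$ afterward. This proves part (ii). ∎
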